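\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbf E}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\present}{\textsc{Present}}
\newcommand{\absent}{\textsc{Absent}}
\newcommand{\probe}{\textnormal{\textsc{Probe}}}
\newcommand{\build}{\textnormal{\textsc{Build}}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\pparagraph}[1]{\medskip\noindent\emph{#1}}

\title{The Space Cost of Adaptivity in Bloom Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate membership query data structure (AMQ) represents $n$ keys from a universe of size $u$, with no false negatives and with false-positive probability $\eps$. It is \emph{adaptive} if this guarantee survives an adversary who sees earlier answers and may repeat queries. Bender, Farach-Colton, Goswami, Johnson, McCauley and Singh proved that, for $u>n^4$, an adaptive AMQ needs $\Omega(\min\{n\log n,n\log\log u\})$ bits in total.

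We determine the space needed to withstand any number $t$ of queries. For every constant $\eps<1$, every universe and every $t\le u$, it is
\[
n\log\Bigl(\frac1\eps+\frac tn\min\Bigl\{n,\ln\frac{eu}t\Bigr\}\Bigr)\pm O(n)
\]
bits. The same formula holds for all $\eps\ge n/u$ bounded away from $1$ when $u\le 2^{\sqrt n}$. For static sets and $\eps\to0$ we also find the linear term: under mild conditions the optimum is $n\log(1/\eps+(t/n)\ln(u/t))\pm o(n)$. With no limit on $t$, an adaptive AMQ saves at most $\log\frac1{1-\eps}$ bits over storing the set exactly.
\end{abstract}

\section{Introduction}

A Bloom filter~\cite{Bloom}, or more generally an approximate membership query data structure (AMQ), answers lookups on a set $S$ of $n$ keys from a universe $\U$ of size $u$. It must answer \present{} on members of $S$. On any other key it may wrongly answer \present{} with probability $\eps$. Allowing these errors reduces the space from about $n\log(u/n)$ bits to about $n\log(1/\eps)$ bits~\cite{Carter}.

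\pparagraph{Adaptive AMQs.}
In an ordinary AMQ, a key that was a false positive once is a false positive each time it is queried. Bender et al.~\cite{Broom} introduced adaptive AMQs, which are told of each false positive and must keep the error probability at $\eps$ however the queries depend on earlier answers. Their broom filter does so with a small local state, backed by a remote state that holds all of $S$. To show that a large state is needed, they proved that for $u>n^4$ the two parts together take $\Omega(\min\{n\log n,n\log\log u\})$ bits. As far as we know, this is still the best lower bound.

This theorem is sometimes summarized as saying that an adaptive filter must be essentially large enough to store $S$~\cite{Sabale}. It says much less. When $u=n^5$ it gives $\Omega(\log\log n)$ bits per key, whereas storing $S$ takes $\Theta(\log n)$ bits per key. The attack behind it makes $O(n)$ queries, and Bender et al.\ show that for so few queries their bound is tight up to a constant factor.

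\pparagraph{Space versus number of queries.}
We find the whole trade-off between the total space and the number $t$ of queries. For example, let $\eps$ be constant and let $u=n^c$ for any constant $c>1$.
\begin{center}
\begin{tabular}{lll}
\hline
Queries & Lower bound of \cite{Broom} ($c>4$) & Optimal space\\
\hline
$t=n$ & $\Omega(n\log\log n)$ & $n\log\log n\pm O(n)$\\
$t=n^{1+a}$, $0<a<c-1$ & $\Omega(n\log\log n)$ & $an\log n+n\log\log n\pm O(n)$\\
$t\ge u$ & $\Omega(n\log\log n)$ & $n\log(u/n)\pm O(n)$\\
\hline
\end{tabular}
\end{center}
Each doubling of $t$ costs about one more bit per key. Already $n^{1.01}$ queries force a constant fraction of the space of an exact dictionary. So a remote state of $\Theta(n\log u)$ bits, as in the broom filter, is asymptotically optimal for these universes.

\pparagraph{Techniques.}
The upper bounds refine a construction of Bender et al.: keep an accurate filter, and write its false positives on a whitelist. To get the linear term right, the filter gives up accuracy over time to make room for the whitelist.

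The lower bound must rule out three ways of doing better. An AMQ might hide its real false positives among deliberate ones, and forget a key once the adversary loses interest in it. We prevent this by choosing the queries with a multi-armed bandit algorithm. It might fix many false positives with one short description. We show that a random batch of queries lets it reject only a tiny fraction of the keys that it was obliged to accept. Finally, it might trade accuracy for memory, as our own construction does. We show that this trade cannot be undone, and attack again after each trade.

\pparagraph{A note on optimality.}
Our results concern total space. We make no claims about running time, and we do not change the local bounds of the broom filter. The lower bounds need neither deletions nor a large universe. Three refinements remain open. If $\eps=o(1)$ and keys are longer than $\sqrt n$ bits, our leading terms may differ by a factor of up to $2$. Our matching construction supports deletions only for $t\le u^{0.99}$. The linear term is determined only for static sets with $\eps\to0$ and $t=o(u)$.

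\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{Broom}, and in addition count the adversary's operations. Logarithms are binary, and $\ln$ is the natural logarithm.

\pparagraph{AMQs.}
An AMQ has a state and a private read-only random string $\rho$. Its operations are deterministic functions of the state, the key and $\rho$. It supports lookups, insertions of non-members up to the capacity $n$, and possibly deletions of members. A lookup of a member always returns \present. A lookup may change the state. After each false positive the AMQ is notified and may change its state again.

A \defn{static} AMQ is given a set $S$ of size $n$ all at once, starts in a state $\build(S,\rho)$, and then receives only lookups. Every AMQ yields a static one, by inserting $S$ in sorted order. Lower bounds for static AMQs therefore apply to all AMQs.

\pparagraph{False positives and adaptivity.}
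The adversary chooses the set and the operations. It sees the answers, but not $\rho$ or the state, and its computation is unrestricted. At the end it outputs a key, and it wins if that key is a false positive of the final state. An AMQ \defn{sustains rate $\eps$ for $t$ lookups} if every adversary that makes at most $t$ lookups and at most $n+t$ insertions wins with probability at most $\eps$. The AMQ may depend on $n,u,t$ and $\eps$. The sustained false-positive rate of~\cite{Broom} is the case $t=\infty$.

\pparagraph{Cost model.}
An AMQ \defn{uses $m$ bits} if its state between operations, local and remote parts together, lies in a fixed set of size at most $2^m$. The string $\rho$ is free. An AMQ \defn{gives up} by entering a special state that answers \present{} forever. A space bound that fails with probability $p$ becomes a worst-case bound if the AMQ gives up on overflow, at the price of adding $p$ to $\eps$.

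\pparagraph{A tail bound.}
Besides the usual Chernoff bounds, we use the following form. If $B$ is binomial with mean at most $\mu$, then for every real $\kappa>0$,
\begin{equation}\label{eq:tail}
\Pr[B\ge\kappa]\le(e\mu/\kappa)^\kappa .
\end{equation}

\section{Results}

For $0<t\le u$, put
\[
\ell=\ln\frac{eu}t\ge1,\qquad \lambda=\min\{n,\ell\},\qquad K=K(t)=\frac{t\lambda}n .
\]

\begin{theorem}\label{thm:main}
Fix $\eps_0<1$. Let $1\le t\le u$ and $n/u\le\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] Every static AMQ that sustains rate $\eps$ for $t$ lookups uses at least
\[
n\log(1/\eps+K)-O(n)
\]
bits. The hidden constant depends only on $\eps_0$.
\item[(b)] There is an AMQ with insertions that sustains rate $\eps$ for $t$ lookups and uses at most
\[
n\log(1/\eps+K\eps^{-\lambda/n})+O(n)
\]
bits. If $t\le u^{0.99}$, it can also support deletions.
\end{enumerate}
\end{theorem}

The bounds agree to within $O(n)$ whenever $\lambda\log(1/\eps)=O(n)$. This holds for every constant $\eps$, and for every admissible $\eps$ if $u\le2^{\sqrt n}$. The next theorem identifies the linear term. Its last hypothesis is automatic when $u$ is polynomial in $n$.

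\begin{theorem}\label{thm:sharp}
Consider a sequence of parameters with $\eps\to0$, $1\le t=o(u)$, $n=o(\eps u)$ and $\log(u/t)\log(1/\eps)=o(n)$. The least space of a static AMQ that sustains rate $\eps$ for $t$ lookups is
\[
n\log\Bigl(\frac1\eps+\frac tn\ln\frac ut\Bigr)\pm o(n)\text{ bits.}
\]
\end{theorem}

With no limit on the number of lookups, essentially nothing can be saved.

\begin{theorem}\label{thm:unbounded}
A static AMQ that sustains rate $\eps<1$ for arbitrarily many lookups uses at least $\log\binom un-\log\frac1{1-\eps}$ bits.
\end{theorem}

Sections~\ref{sec:upper} and~\ref{sec:layers} give the two constructions. Section~\ref{sec:lower} proves Theorems~\ref{thm:main}(a) and~\ref{thm:unbounded}, and Section~\ref{sec:sharp} proves the lower bound of Theorem~\ref{thm:sharp}.

\section{Whitelist Filters: Fixed Accuracy}\label{sec:upper}

This section proves Theorem~\ref{thm:main}(b). We combine fingerprints~\cite{Carter} with a whitelist~\cite{Broom}. Set
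\[
w=\lfloor n/\ell\rfloor,\qquad \frac1\delta=\frac2\eps+eK\Bigl(\frac2\eps\Bigr)^{\lambda/n},\qquad H=\lceil n/\delta\rceil+n+2t+1 .
\]
Split $\U$ into $\lceil u/H\rceil$ blocks of at most $H$ keys. Use $\rho$ to choose $h\colon\U\to[H]$ uniformly among the functions that are injective on each block.

\pparagraph{Data structure description.}
The AMQ keeps a list of the keys that have been false positives. Each listed key has a bit that says whether it is now in $S$, and operations on listed keys use only this bit. The AMQ also keeps the multiset of fingerprints $h(y)$ of the unlisted $y\in S$. A lookup of an unlisted $x$ returns \present{} if and only if $h(x)$ is in the multiset. If the list would exceed $w$ keys, the AMQ gives up. There are no false negatives.

\begin{lemma}
This AMQ sustains rate $\eps$ for $t$ lookups, with or without deletions.
\end{lemma}

\begin{proof}
First let the list grow without bound. On a lookup of an unlisted $x\notin S$, compare $h(x)$ with $h(y)$ for the unlisted $y\in S$ in sorted order, and stop at the first equality. Reveal the outcomes of these comparisons to the adversary. They determine all the answers.

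The revealed equalities divide the keys into classes. Each class has exactly one unlisted key, because when an equality merges two classes, $x$ becomes listed.

Consider a lookup, or the final output, of an unlisted $x\notin S$. At most $n+2t+1$ keys have been named so far, including $x$. Given the history, $h$ is uniform on the named keys, subject to being constant on each class and to some inequalities between classes. Fix its values on all named classes except that of $x$. At least $n/\delta$ values remain possible for $h(x)$, and all possible values are equally likely. The stored fingerprints come from other classes, and there are at most $n$ of them. So $x$ is a false positive with conditional probability at most $\delta$.

Since $w+1\ge n/\lambda$ and $eK\delta\le(\eps/2)^{\lambda/n}$, the probability of more than $w$ false positives is at most
\[
\binom t{w+1}\delta^{w+1}\le\Bigl(\frac{et\delta}{w+1}\Bigr)^{w+1}\le(eK\delta)^{n/\lambda}\le\frac\eps2 .
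\]
The adversary therefore wins with probability at most $\delta+\eps/2\le\eps$.
\end{proof}

\pparagraph{Space.}
Since $t\le nK\le n/\delta$, we have $H=O(n/\delta)$. The multiset takes $\log\binom{H+n}n\le n\log(1/\delta)+O(n)$ bits, which is the bound in the theorem. It remains to fit the list in $O(n)$ bits.

We may assume $w\ge1$. Then $\lambda=\ell$, $w\ge n/(2\ell)$ and $\delta\le n/(t\ell)$. If the listed keys lie in a known set of size at most $D\ge w$, then they and their bits take at most $w\log(2eD/w)$ bits. Without deletions, the fingerprint of each listed key is in the multiset. So we may take $D=n\lceil u/H\rceil\le n+\delta u$, which gives $D/w\le2\ell+2u/t=e^{O(\ell)}$. With deletions we take $D=u$, which is $e^{O(\ell)}$ when $t\le u^{0.99}$. In both cases the list takes $O(w\ell)=O(n)$ bits.

\section{Whitelist Filters: Trading Accuracy for Space}\label{sec:layers}

This section proves the upper bound of Theorem~\ref{thm:sharp}. Under its hypotheses $\ell\to\infty$ and $\ell=o(n)$, so $K=t\ell/n=(1+o(1))(t/n)\ln(u/t)$. The filter will lose accuracy as its whitelist grows. A similar idea, shortening fingerprints as memory fills, is used for incremental retrieval in~\cite{Retrieval}.

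Fix a small constant $\zeta>0$. Set
\[
\frac1{\delta_0}=\frac1\eps+\zeta\Bigl(\frac1\eps+K\Bigr),\qquad \delta_j=\delta_0e^{-j\zeta},\qquad \kappa=\lceil\zeta n/\ell\rceil .
\]
Then $\delta_0\le\eps/(1+\zeta)$, $\delta_0\le1/(\zeta K)$ and $\delta_0u=\omega(n)$. Let $J$ be the least integer with $1/\delta_J-1/\delta_0>K/(1-\zeta)$. Then $J=O_\zeta(1)$ and $1/\delta_J\le e^{O(\zeta)}(1/\eps+K)$.

\pparagraph{Layers.}
To build a \defn{layer} of density $p$, read from $\rho$ a sequence of independent random subsets of $\U$, each containing every key independently with probability $p$. Store the index of the first subset that contains $S$. That subset contains each non-member independently with probability $p$. The index exceeds $\lceil np^{-n}\rceil$ with probability at most $e^{-n}$, and otherwise takes $n\log(1/p)+O(\log n)$ bits.

\pparagraph{Data structure description.}
Build independent layers $A_0,\dots,A_J$, where $A_0$ has density $\delta_0$ and the others have density $e^{-\zeta}$. The AMQ passes through stages $J,J-1,\dots,1$. In stage $j$ it answers \present{} on the keys of $A_0\cap\dots\cap A_j$ that are not on the whitelist. Every false positive joins the whitelist. After $\kappa$ false positives in stage $j$, the AMQ discards $A_j$ and the stage ends. It gives up if an index is too large, if $|A_0|>3\delta_0u$, or if stage~$1$ ends.

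\begin{lemma}
For large $n$, this AMQ sustains rate $\eps$ for $t$ lookups.
\end{lemma}

\begin{proof}
The first two reasons for giving up have probability $e^{-\Omega(n)}$. We analyze the process that ignores them.

Consider an unlisted $x\notin S$ in stage $j$. Different non-members behave independently, and all that the history can say about $x$ is that $x\notin A_0\cap\dots\cap A_{j'}$ for some $j'\ge j$. So $x$ is a false positive with conditional probability at most $\delta_j$. By a Chernoff bound, stage $j$ ends in fewer than $(1-\zeta)\kappa/\delta_j$ lookups with probability $e^{-\Omega(\zeta^2\kappa)}$. If no stage ends so early, then stage~$1$ does not end within $t$ lookups, because
\[
\sum_{j=1}^J\frac{(1-\zeta)\kappa}{\delta_j}\ge(1-\zeta)\frac n\ell\sum_{j=1}^J\Bigl(\frac1{\delta_j}-\frac1{\delta_{j-1}}\Bigr)>\frac{nK}\ell=t .
\]
Since $\kappa=\omega(\log(1/\eps))$, the AMQ gives up with probability $o(\eps)$. The adversary wins with probability at most $\delta_0+o(\eps)\le\eps$.
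\end{proof}

\pparagraph{Space.}
The false positives of one stage form a subset of $A_0$ of size at most $\kappa$. They take at most
\[
\kappa\log\frac{3e\delta_0u}\kappa\le\kappa\log\frac{3eu}{\zeta^2t}=\zeta n\log e+o(n)
\]
bits, and discarding a layer frees $\zeta n\log e$ bits. So the space never exceeds
\[
n\log(1/\delta_J)+\zeta n\log e+o(n)\le n\log(1/\eps+K)+O(\zeta n)+o(n).
\]
Since $\zeta$ is arbitrary, the upper bound follows.

\section{A Tight Lower Bound on Adaptive AMQs}\label{sec:lower}

Fix a static AMQ that uses $m$ bits and sustains rate $\eps$ for $t\le u$ lookups.

\subsection{Notation and Adversary Model}

Our adversaries choose $S$ uniformly among the sets of size $n$, and look up only non-members. For fixed $\rho$, the answer to such a lookup and the next state depend only on the key and the current state. We omit $\rho$ from the notation. Let $\Acc(X)$ be the set of keys that state $X$ \defn{accepts}, that is, answers \present{} on. It \defn{rejects} the other keys.

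A \defn{$\sigma$-sample} is a random set that contains each key of $\U\setminus S$ independently with probability $\sigma$. We call $\sigma$ its rate. Given $S$, each sample is drawn with fresh coins. A union of samples is a sample whose rate is at most the sum of their rates.

\pparagraph{Witnesses.}
Following~\cite{Broom}, call a set $S'$ of size $n$ a \defn{witness} of a state $X$ if $X$ can be reached from $\build(S',\rho)$ by lookups of keys outside $S'$. For $Z\subseteq\U$, define
\[
V(X,Z)=\bigcup\{S' : S'\text{ is a witness of }X\text{ and }S'\cap Z=\emptyset\}.
\]
The AMQ must go on accepting these keys for as long as it is queried only in $Z$.

\begin{observation}\label{obs:mono}
The set $V(X,Z)$ is contained in $\Acc(X)$, and it can only shrink as $Z$ grows. If $Y$ is reached from $X$ by negative lookups of keys in $Z$, then $V(X,Z)\subseteq V(Y,Z)$.
\end{observation}

\begin{proof}
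A state accepts all keys of its witnesses, since there are no false negatives. If a witness of $X$ avoids $Z$, then the lookups leading to $Y$ are negative for it too, so it is a witness of $Y$.
\end{proof}

Few states can have a small $V$. This is a version of the counting argument of Carter et al.~\cite{Carter}.

\begin{lemma}\label{lem:count}
Let $Z$ be a $\sigma$-sample with $\sigma<1$. The expected number of states $Y$ such that $S$ is a witness of $Y$ and $|V(Y,Z)|\le L$ is at most $2^m\bigl(\frac L{(1-\sigma)u}\bigr)^n$.
\end{lemma}

\begin{proof}
Let $Z^*$ contain each key of $\U$ independently with probability $\sigma$, independently of $S$. Then $(S,Z)$ is distributed as $(S,Z^*)$ conditioned on $S\cap Z^*=\emptyset$, an event of probability $(1-\sigma)^n$. Fix $\rho$, $Y$ and $Z^*$ with $|V(Y,Z^*)|\le L$. If $S$ is a witness of $Y$ that avoids $Z^*$, then $S\subseteq V(Y,Z^*)$, which has probability at most $(L/u)^n$. Sum over $Y$.
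\end{proof}

The lemma contains the classical bound. An adversary may output a uniformly random key at once, so the initial state $X$ has $\E|\Acc(X)|\le n+\eps u$. By Markov's inequality, $|\Acc(X)|\le(1+1/n)(n+\eps u)$ with probability at least $1/(n+1)$. Taking $\sigma=0$ gives
\begin{equation}\label{eq:classical}
m\ge n\log\frac1{\eps+n/u}-\log(e(n+1)).
\end{equation}

\pparagraph{Probing a set.}
The adversary does not know which keys of a set $Q$ are hard for the AMQ to reject. The next lemma lets it put pressure on all of them with $O(|Q|)$ lookups. It follows from the bandit algorithm of Audibert and Bubeck~\cite{AB}. Appendix~\ref{sec:bandit} gives a proof.

\begin{lemma}\label{lem:probe}
For each integer $c\ge1$ and nonempty $Q\subseteq\U\setminus S$, there is a randomized procedure $\probe(Q,c)$ that makes between $1$ and $c|Q|$ lookups, all in $Q$, sees only their answers, and has the following property. Fix $\rho$ and the starting state. Let $Y$ be the final state, and let $b$ indicate that the last lookup was a false positive. Then, over the coins of the procedure,
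\[
\Pr[x\in\Acc(Y)]\le\E b+4/\sqrt c\qquad\text{for every }x\in Q .
\]
\end{lemma}

If $Q$ is empty, $\probe$ does nothing and we set $b=0$.

Our goal is the following proposition. It says that an AMQ that can survive $s$ more lookups has already confined $S$ to about $u/K(s)$ keys.

\begin{proposition}\label{prop:small}
For all $\theta,\eta\in(0,1)$ and $A\ge1$ there is a constant $C$ with the following property. Let $0<s\le t$, and suppose that $2^m\le(AK(s))^n$. Let $X$ be the state after an adversary has chosen $S$ uniformly and made at most $t-s$ negative lookups. Let $W$ be a fresh sample of rate $\frac12\sqrt{s/u}$. Then
\[
\Pr\bigl[\,|V(X,W)|\le Cu/K(s)\,\bigr]\ge1-\eps/\theta-\eta .
\]
\end{proposition}

\pparagraph{Attack description.}
Put $q=s/u$ and $L=u/K(s)$. The definition of $K$, together with $q\ln(e/q)\le1$, gives
\begin{equation}\label{eq:L}
L\ge n,\qquad qL\ge1,\qquad qL\ln(e/q)\ge n .
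\end{equation}
Let $\gamma=(1-\theta)/4$ and $c=\lceil16/\gamma^2\rceil$. Let $r_0\ge8$ be an integer that is large in terms of $\theta,\eta,A$.

The attack starts from $X$ and has \defn{levels} $r=r_0,2r_0,4r_0,\dots$. The last level is the first with $(2r)^6L\ge u$. Level $r$ consists of $r$ \defn{trials}, each of which goes as follows.
\begin{enumerate}
\item Draw $N=\lceil r^3/\sqrt q\,\rceil$ samples $P_1,\dots,P_N$ of rate $q/r^5$, and a uniform index $I\in[N]$.
\item Run $\probe(Q,c)$ on $Q=P_I$.
\end{enumerate}
The other samples are used only in the analysis. The expected number of lookups is at most $\sum_r cs/r^4\le2cs/r_0^4$. So the attack \defn{overruns}, meaning that it makes more than $s$ lookups, with probability at most $2c/r_0^4$. We let it run to completion in any case, and account for overruns when we use the false-positive guarantee.

\subsection{Analysis}

Number the trials $k=1,2,\dots$ across all levels. Let $X_k$ and $X_{k+1}$ be the states before and after trial $k$. Let $Z_k$ be the union of all samples drawn in trials $k,k+1,\dots$, and put $V_k=V(X_k,Z_k)$. By Observation~\ref{obs:mono},
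\begin{equation}\label{eq:chain}
V_1\subseteq V_2\subseteq V_3\subseteq\cdots .
\end{equation}
Each $Z_k$ is a sample of rate at most $\sum_r2\sqrt q/r\le\sqrt q/2$.

Within trial $k$, define
\[
T_i=V(X_k,\,Z_{k+1}\cup P_1\cup\dots\cup P_i)\quad(0\le i\le N),\qquad T=T_{I-1}.
\]
The sets $T_i$ decrease with $i$. The trial looks up only keys of $P_I$, so Observation~\ref{obs:mono} gives
\begin{equation}\label{eq:sandwich}
V_k\subseteq T\qquad\text{and}\qquad T_I\subseteq V_{k+1}\subseteq\Acc(X_{k+1}).
\end{equation}
Let $a_k$ be the fraction of $Q\cap T$ that $X_{k+1}$ accepts, with $a_k=0$ if $Q\cap T$ is empty. The trial \defn{succeeds} if $a_k\le1-\gamma$.

We first show that every level is likely to contain a success. We then show that a success uses so much memory that $V$ must grow, unless it was small to begin with. Since $V$ cannot outgrow the universe, $V_1$ must be small.

\pparagraph{Forcing the AMQ to fix false positives.}

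\begin{lemma}\label{lem:success}
With probability at least $1-\eps/\theta-O_\theta(1/r_0)$, every level contains a successful trial.
\end{lemma}

\begin{proof}
Let $b_k$ indicate that the last lookup of trial $k$ is a false positive. Put $\beta_k=\Pr[b_k=1\mid b_1,\dots,b_{k-1}]$, where the probability is over all randomness, including $\rho$ and $S$. This is a fixed function of bits that the adversary has seen.

Consider the adversary that runs the attack up to the first trial with $\beta_k>\theta$. In that trial it outputs the last key instead of looking it up. It stops early rather than overrun. It wins with probability at least $\theta\Pr[\exists k:\beta_k>\theta]-2c/r_0^4$. Hence
\[
\Pr[\exists k:\beta_k>\theta]\le(\eps+2c/r_0^4)/\theta .
\]

The variables $b_k-\beta_k$ are martingale differences of variance at most $1$. By Chebyshev's inequality, their average over level $r$ exceeds $\gamma$ with probability at most $1/(\gamma^2r)$.

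Now condition on $\rho$, $S$, the samples and indices of all trials, and all coins used before trial $k$. This fixes $X_k$, $Q$ and $T$. By Lemma~\ref{lem:probe}, the conditional mean of $a_k-b_k\in[-1,1]$ is at most $4/\sqrt c\le\gamma$. By Chebyshev's inequality again, the average of $a_k-b_k$ over level $r$ exceeds $2\gamma$ with probability at most $1/(\gamma^2r)$.

If none of these events occurs, the average of $a_k$ over each level is at most $\theta+3\gamma=1-\gamma$. The lemma follows because $\sum_r1/r\le2/r_0$.
\end{proof}

\pparagraph{Fixing false positives costs accuracy.}

\begin{lemma}\label{lem:step}
For a trial $k$ at level $r$,
\[
\Pr\bigl[\text{trial $k$ succeeds},\ |V_k|>r^6L,\ |V_{k+1}|\le(2r)^6L\bigr]\le4/r^2 .
\]
\end{lemma}

\begin{proof}
Put $L'=(2r)^6L$, $d=r^2L'/N\le64r^5L\sqrt q$ and $\kappa=\gamma rqL/4$. We bound the probabilities of three events.

\emph{Event 1: $|T_I|\le L'$ and $|T\setminus T_I|>d$.}
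The chain $T_0\supseteq\dots\supseteq T_N$ is independent of $I$. At most $1+L'/d$ indices $i$ have $|T_i|\le L'$ and $|T_{i-1}\setminus T_i|>d$, since after the first such index at most $L'$ keys are left to remove. So this event has probability at most $(1+L'/d)/N\le2/r^2$.

For the other two events, condition on
\[
\mathcal G=(\rho,\,S,\,X_k,\,Z_{k+1},\,I,\,P_1,\dots,P_{I-1}).
\]
This fixes $T$, while $Q$ remains a sample of rate $q/r^5$.

\emph{Event 2: $|T|>r^6L$ and $|Q\cap T|<rqL/4$.}
If $|T|>r^6L$, then $|T\setminus S|\ge r^6L/2$ by~\eqref{eq:L}, so $|Q\cap T|$ has mean at least $rqL/2$. By a Chernoff bound, this event has probability at most $e^{-rqL/16}\le e^{-r/16}\le1/r^2$.

\emph{Event 3: some state $Y$ satisfies all of the following.}
\begin{enumerate}
\item[(i)] $S$ is a witness of $Y$, and $|V(Y,Z_{k+1})|\le L'$.
\item[(ii)] $Y$ rejects at most $d$ keys of $T$.
\item[(iii)] $Y$ rejects at least $\kappa$ keys of $Q\cap T$.
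\end{enumerate}
Conditions (i) and (ii) are determined by $\mathcal G$. For a fixed $Y$ that satisfies (ii), the bounds~\eqref{eq:tail} and~\eqref{eq:L} show that (iii) has conditional probability at most
\[
\Bigl(\frac{edq}{r^5\kappa}\Bigr)^{\kappa}\le\Bigl(\frac{256e\sqrt q}{\gamma r}\Bigr)^{\kappa}\le(q/e)^{\kappa/2}\le e^{-\gamma rn/8}.
\]
By Lemma~\ref{lem:count}, the expected number of states that satisfy (i) is at most $2^m(2L'/u)^n\le(128Ar^6)^n$. So Event~3 has probability at most $(128Ar^6e^{-\gamma r/8})^n\le1/r^2$.

Suppose that the event in the lemma occurs and that Events 1 and 2 do not. We check that $Y=X_{k+1}$ causes Event~3. Condition (i) is immediate. By~\eqref{eq:sandwich} we have $|T_I|\le L'$, so $|T\setminus T_I|\le d$. Since $Y$ accepts $T_I$, this gives (ii). Also $|T|\ge|V_k|>r^6L$, so $|Q\cap T|\ge rqL/4$. The success of the trial then gives (iii).
\end{proof}

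\begin{proof}[Proof of Proposition~\ref{prop:small}]
The events of Lemma~\ref{lem:step} have total probability at most $\sum_r4/r\le8/r_0$. So for large $r_0$, with probability at least $1-\eps/\theta-\eta$, none of them occurs and every level contains a success. Assume this.

We claim that each level $r$ contains a trial $k$ with $|V_k|\le r^6L$. We use induction from the last level backwards. Let $k$ be a successful trial of level $r$. Then $|V_{k+1}|\le(2r)^6L$. At the last level this holds because $(2r)^6L\ge u$. At the other levels it follows from~\eqref{eq:chain} and the claim for level $2r$. Since the event of Lemma~\ref{lem:step} does not occur, $|V_k|\le r^6L$.

In particular $|V(X,Z_1)|=|V_1|\le r_0^6L$. Given $S$, the sample $Z_1$ is independent of $(\rho,X)$, and its rate is at most that of $W$. Enlarging it can only shrink $V$. So we may take $C=r_0^6$.
\end{proof}

\pparagraph{Final lower bound.}

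\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By~\eqref{eq:classical} and $\eps\ge n/u$, we have $m\ge n\log(1/\eps)-O(n)$. It therefore suffices to prove $m\ge n\log K-O(n)$, and we may assume $2^m\le K^n$.

Apply Proposition~\ref{prop:small} to the initial state $X$, with $s=t$, $A=1$, $\theta=\sqrt{\eps_0}$ and $\eta=(1-\sqrt{\eps_0})/2$. With probability at least $\eta$ we have $|V(X,W)|\le Cu/K$. The set $S$ is a witness of $X$, and $W$ has rate at most $1/2$. So Lemma~\ref{lem:count} gives $\eta\le2^m(2C/K)^n$. Take logarithms.
\end{proof}

\pparagraph{Unboundedly many lookups.}
Here the adversary can learn the AMQ by elimination, in the spirit of the learning attack of Naor and Yogev~\cite{NY}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Given $S$ and $\rho$, the AMQ responds to negative lookups as a deterministic automaton with at most $2^m$ states. Call such an automaton \emph{faulty} if every reachable state has a false positive. If it is not faulty, then $S=\Acc(X)$ for some state $X$. For each $\rho$ this is possible for at most $2^m$ sets $S$.

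The adversary chooses $S$ uniformly, and tracks the finite collection of faulty automata that agree with the answers so far. While the collection is nonempty, it picks one member and a false positive $x$ of that member's current state. If $x$ is currently a false positive of every member, it outputs $x$. Otherwise it looks up $x$, which eliminates at least one member, whatever the answer.

If the true automaton is faulty, it is never eliminated, and the adversary wins. Hence $\eps\ge1-2^m/\binom un$.
\end{proof}

\section{A Lower Bound with the Exact Linear Term}\label{sec:sharp}

We now prove the lower bound of Theorem~\ref{thm:sharp}. The attack spends almost all of its lookups on fresh keys, and makes the AMQ keep almost all of its past false positives fixed at the same time. This forces the AMQ to lose accuracy as fast as the construction of Section~\ref{sec:layers} does. In this section, \emph{whp} means with probability $1-o(1)$.

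\subsection{Notation and Adversary Model}

Recall that $\ell\to\infty$, $\ell=o(n)$, $K=t\ell/n$ and $t/u=e^{1-\ell}$. Suppose that the bound fails. Then for some constant $\xi\in(0,1/2)$, along a subsequence,
\[
2^{m/n}\le G:=(1-\xi)(1/\eps+K).
\]
By~\eqref{eq:classical} we have $G\ge(1-o(1))/\eps$, so eventually $K\ge\xi/(2\eps)$. Hence $K/2\le G\le(1+2/\xi)K$ and $t\to\infty$. Put $L_0=u/G$. Then
\[
L_0/n=\Theta(u/(t\ell))\to\infty,\qquad tL_0/u=\Theta(n/\ell)\to\infty .
\]

Fix a constant $\zeta\in(0,1/10)$ with $e^{4\zeta}(1-\xi)<1-8\zeta$. Since $K(\zeta t)\ge\zeta K$, Proposition~\ref{prop:small} applies with $s=\zeta t$, $\theta=1/2$ and $A=(1+2/\xi)/\zeta$. So for each $\eta\in(0,1)$ there is a constant $C_\eta\ge1$, depending only on $\eta,\zeta,\xi$, such that
\begin{equation}\label{eq:cap}
\Pr\bigl[\,|V(X,W_0)|\le C_\eta L_0\,\bigr]\ge1-\eta-o(1).
\end{equation}
Here $W_0$ is a fresh sample of rate $\sqrt{t/u}$, and $X$ is the state after any attack that whp makes at most $(1-\zeta)t$ lookups. Since $\eta$ is arbitrary and $\ell\to\infty$, it follows that
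\begin{equation}\label{eq:capwhp}
|V(X,W_0)|\le\ell L_0\quad\text{whp.}
\end{equation}

\pparagraph{Attack description.}
Set
\[
C=C_{\zeta/4},\qquad J=\lceil2C/\zeta\rceil,\qquad q=\frac{(1-3\zeta)t}{Ju},\qquad c=\lceil\eps^{-1/4}\rceil .
\]
Note that $J$ is a constant. The adversary keeps a \defn{pool} $B$, initially empty. Round $k=1,\dots,J$ has two steps.
\begin{enumerate}
\item Draw a $q$-sample $Q_k$ and \defn{scan} it: look up its keys in sorted order, and add the false positives to $B$.
\item Run $\probe(B,c)$.
\end{enumerate}
Let $X_k$ be the state before round $k$, and let $X_{J+1}$ be the final state.

Each of the first $t$ lookups is a false positive with probability at most $\eps$, since an adversary could stop and output that key. So whp at most $\sqrt\eps\,t$ of them are false positives. In that case at most $Jc\sqrt\eps\,t=o(t)$ of the first $t$ lookups are made by $\probe$. Also $\sum_k|Q_k|\le(1-2\zeta)t$ whp. Thus whp the whole attack makes at most $(1-\zeta)t$ lookups. Consequently \eqref{eq:cap} and~\eqref{eq:capwhp} apply to every $X_k$, and the last lookup of each call to $\probe$ is a false positive with probability $o(1)$.

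\pparagraph{Auxiliary samples.}
For the analysis, draw $W_0$ as above. Also draw $N=\lceil e^{(1-\zeta)\ell}\rceil$ samples $P_1,\dots,P_N$ of rate $t/u$, and a uniform index $I\in[N]$. Put $W=W_0\cup P_1\cup\dots\cup P_{I-1}$. For $1\le k\le J+1$, define
\[
T_k=V(X_k,\,W\cup Q_1\cup\dots\cup Q_{k-1}),\qquad T'_k=V(X_k,\,W\cup Q_1\cup\dots\cup Q_J).
\]
By Observation~\ref{obs:mono}, $X_k$ and all later states of the attack accept $T'_k$. Let $d=e^{-(1-2\zeta)\ell}L_0$.

\subsection{Analysis}

\begin{lemma}\label{lem:few}
For each $k$, whp $|T_k\setminus T'_k|\le d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:capwhp}, $|T_k|\le\ell L_0$ whp. So it suffices to bound the probability that $|T_k|\le\ell L_0$ and $|T_k\setminus T'_k|>d$.

Condition on $\rho$, $S$, the first $k-1$ rounds, $W_0$, $I$ and $P_1,\dots,P_{I-1}$. Then $Q_k\cup\dots\cup Q_J$ is a sample of rate at most $t/u$. Replacing it by $P_I$ in the definition of $T'_k$ can therefore only increase the probability in question. After this replacement, $T_k$ and $T'_k$ are terms $I-1$ and $I$ of a decreasing chain of sets that is independent of $I$. At most $\ell L_0/d$ steps of the chain remove more than $d$ keys from a set of size at most $\ell L_0$. The probability is thus at most $\ell L_0/(dN)\le\ell e^{-\zeta\ell}=o(1)$.
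\end{proof}

\pparagraph{Thin states.}
The state $X_k$ depends on the earlier samples, which also appear in the definition of $T_k$. The following notion lets us get around this dependence. Call a state $Y$ \defn{$L$-thin} if $S$ is a witness of $Y$ and a fresh $\zeta$-sample $Z$ satisfies
\[
\Pr\bigl[\,|V(Y,Z)|\le L\mid\rho,S\,\bigr]\ge e^{-\zeta n}.
\]
Whether $Y$ is $L$-thin depends only on $\rho$ and $S$. By Lemma~\ref{lem:count} and $1/(1-\zeta)\le e^{2\zeta}$,
\begin{equation}\label{eq:thin}
\E[\text{number of $L$-thin states}]\le(e^{3\zeta}L/L_0)^n .
\end{equation}

\begin{lemma}\label{lem:thin}
For each $k$ and each non-random $L$, the probability that $|T_k|\le L$ and $X_k$ is not $L$-thin is $o(1)$.
\end{lemma}

\begin{proof}
The sample $W_0$ has rate at most $\zeta$, and given $S$ it is independent of $(\rho,X_k)$. So if $X_k$ is not $\ell L_0$-thin, then $|V(X_k,W_0)|\le\ell L_0$ has conditional probability at most $e^{-\zeta n}$. By~\eqref{eq:capwhp}, $X_k$ is therefore $\ell L_0$-thin whp.

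Let $Z$ be the union of $W_0$, all the $P_i$ and all the $Q_i$. Its rate is $O(e^{-\zeta\ell})$, which is at most $\zeta^g$ for an integer $g=\Omega(\ell)$. Fix $\rho$, $S$, and a state $Y$ that is $\ell L_0$-thin but not $L$-thin. We may couple $Z$ so that it lies in the intersection of $g$ independent $\zeta$-samples. If $|V(Y,Z)|\le L$, then the same inequality holds for each of these $g$ samples. Hence
\[
\Pr\bigl[\,|V(Y,Z)|\le L\mid\rho,S\,\bigr]\le e^{-g\zeta n}.
\]
(This is a standard inequality for increasing events; see~\cite[Chapter~2]{Grimmett}.) By~\eqref{eq:thin}, the probability that any such $Y$ has $|V(Y,Z)|\le L$ is at most $(e^{3\zeta}\ell e^{-g\zeta})^n=o(1)$. The lemma follows because $V(X_k,Z)\subseteq T_k$.
\end{proof}

\pparagraph{Accuracy is lost in every round.}
Define
\[
\alpha=(1-4\zeta)q\ell/n,\qquad L_1=e^{-4\zeta}L_0,\qquad L_{k+1}=L_ke^{\alpha L_k}\quad(1\le k\le J).
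\]
We have $\alpha L_0\le K/(JG)\le2/J$. Since $J$ is constant, each $L_k$ is $\Theta(L_0)$. In particular $n=o(L_k)$, $d=o(L_k)$ and $qL_k\to\infty$.

\begin{lemma}\label{lem:grow}
For each $k\le J+1$, whp $|T_k|>L_k$.
\end{lemma}

\begin{proof}
We use induction on $k$. Put $\kappa_i=(1-\zeta)qL_i$. For a state $Y$, let $\mathcal H(Y)$ be the event that, for every $i<k$, the state $Y$ rejects at most $d$ keys of $T_i$ and at least $\kappa_i$ keys of $Q_i\cap T_i$. For $k=1$ this always holds.

We first show that $\mathcal H(X_k)$ holds whp. Fix $i<k$. The state $X_k$ accepts $T'_i$, so the first condition holds whp by Lemma~\ref{lem:few}. The set $T_i$ is determined by $\rho$, $S$, $W$ and the first $i-1$ rounds. Given these, $Q_i$ is a $q$-sample. By induction and a Chernoff bound, whp $|Q_i\cap T_i|\ge(1-o(1))qL_i$.

Almost all of these keys enter the pool. To see this, go through $\U\setminus S$ in sorted order, revealing whether each key is in $Q_i$ and looking it up if so. Call $x\in T_i\setminus S$ \emph{missed} if the current state rejects $x$ when its turn comes. This is decided before we reveal whether $x\in Q_i$. So, among the first $\lfloor d\rfloor$ missed keys, the expected number that lie in $Q_i$ is at most $qd=o(qL_i)$. Missed keys lie in $T_i\setminus T'_i$, so whp there are no further missed keys. Hence whp the scan puts at least $(1-o(1))qL_i$ keys of $Q_i\cap T_i$ in the pool.

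Now consider the call to $\probe$ in round $k-1$. The set $B\cap Q_i\cap T_i$ at that time does not depend on the coins of this call. By Lemma~\ref{lem:probe} and $c\to\infty$, the expected fraction of this set that $X_k$ accepts is $o(1)$. So whp $X_k$ rejects at least $\kappa_i$ of its keys. This proves that $\mathcal H(X_k)$ holds whp.

Next, fix $\rho$, $S$, $W$ and a state $Y$. Apply~\eqref{eq:tail} to each round $i<k$, conditioned on the earlier rounds. Since $eqd/\kappa_i=O(e^{-(1-2\zeta)\ell})$, for large $n$ we get
\[
\Pr[\mathcal H(Y)\mid\rho,S,W]\le\prod_{i<k}e^{-(1-3\zeta)\ell\kappa_i}\le\exp\Bigl(-n\alpha\sum_{i<k}L_i\Bigr)=(L_1/L_k)^n ,
\]
where $i$ ranges over $1,\dots,k-1$. By~\eqref{eq:thin}, the probability that $\mathcal H(Y)$ holds for some $L_k$-thin state $Y$ is at most $(e^{3\zeta}L_1/L_0)^n=e^{-\zeta n}$. So whp $X_k$ is not $L_k$-thin, and Lemma~\ref{lem:thin} completes the induction.
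\end{proof}

\pparagraph{Final lower bound.}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
We bound $|T_{J+1}|$ from above in two ways. By~\eqref{eq:cap}, $|T_{J+1}|\le CL_0$ with probability at least $1-\zeta/4-o(1)$. Also, an adversary may run the attack, cut off at $t$ lookups, and output a uniformly random key. Its final state therefore has at most $\eps u$ false positives in expectation. By Markov's inequality and $n=o(\eps u)$, with probability at least $\zeta-o(1)$,
\[
|T_{J+1}|\le|\Acc(X_{J+1})|\le n+\frac{\eps u}{1-\zeta}\le\frac{\eps u}{1-2\zeta}.
\]
With positive probability, both bounds hold together with the conclusion of Lemma~\ref{lem:grow}. The number $L_{J+1}$ is not random, so
\[
L_{J+1}\le CL_0\qquad\text{and}\qquad u/L_{J+1}\ge(1-2\zeta)/\eps .
\]

The first inequality gives $\alpha L_k\le2C/J\le\zeta$ for $1\le k\le J$. Therefore
\[
\frac1{L_k}-\frac1{L_{k+1}}=\frac{1-e^{-\alpha L_k}}{L_k}\ge(1-\zeta)\alpha .
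\]
Sum over $k$, and use $J\alpha u=(1-4\zeta)(1-3\zeta)K$. This gives
\[
e^{4\zeta}G=\frac u{L_1}\ge\frac u{L_{J+1}}+(1-\zeta)J\alpha u\ge(1-8\zeta)\Bigl(\frac1\eps+K\Bigr).
\]
Since $G=(1-\xi)(1/\eps+K)$, this contradicts the choice of $\zeta$.
\end{proof}

\section{Additional Related Work}

\subsection{Space Lower Bounds}

\pparagraph{Static and dynamic filters.}
The bound~\eqref{eq:classical} is due to Carter et al.~\cite{Carter}. Lovett and Porat~\cite{LP} and Kuszmaul and Walzer~\cite{KW} showed that updates can cost $\Omega(n)$ further bits. With deletions and $\eps=o(1)$, Kuszmaul, Liang and Zhou~\cite{KLZ} proved the sharp bound $n\log(1/\eps)+n\log e-o(n)$. Chen, Shen and Yu~\cite{CSY} treat constant $\eps$. They avoid the need for a large universe by tracking all the sets that are compatible with a state and a batch of updates. Observation~\ref{obs:mono} is the analogue of their forcing lemma for negative lookups. These results concern oblivious queries, and the bounds do not grow with the number of queries.

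\pparagraph{Whitelists.}
Chazelle et al.~\cite{Bloomier} proved a doubly logarithmic lower bound per key for dynamic Bloomier filters, which is the forerunner of the bound in~\cite{Broom}. Reviriego et al.~\cite{FPFree} give upper and lower bounds for filters that must reject a set of keys known in advance.

\subsection{Adaptive AMQs and Adaptive Adversaries}

\pparagraph{Adversaries without repetition.}
Naor and Yogev~\cite{NY} require the adversary to output a key that it has not queried. A private random string of unlimited length defeats such an adversary. Our lower bounds hold even though the AMQ has such a string for free.

\pparagraph{Filters with remote state.}
Adaptive cuckoo filters~\cite{ACF}, telescoping filters~\cite{TAF} and adaptive quotient filters~\cite{AQF} all consult the stored keys when they adapt. Kopelowitz, McCauley and Porat~\cite{KMP} give an attack on a family of filters that includes the adaptive cuckoo filters. Bender et al.~\cite{Cache} compare adapting with caching false positives on skewed, non-adversarial workloads. Theorem~\ref{thm:main} shows that against an adversary, when every stored bit is counted and $\eps$ is constant, remembering the false positives is optimal to within $O(1)$ bits per key.

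\appendix
\section{Using a Bandit Algorithm}\label{sec:bandit}

We treat the keys of $Q$ as the arms of a bandit, and an \absent{} answer as a loss. The algorithm is a form of the implicitly normalized forecaster of Audibert and Bubeck~\cite{AB}; see also~\cite{ALT}. Its regret bound is known, and we include the short proof for completeness. What matters for us is that the bound has no factor of $\log|Q|$.

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Let $N=|Q|$, $\tau=cN$ and $\eta=\sqrt{2/\tau}$. Keep a number $D_x$ for each $x\in Q$, initially $0$, and define
\[
\Psi=\min_{z>-\min_xD_x}\Bigl(z+\sum_{x\in Q}\frac1{D_x+z}\Bigr).
\]
At the minimizing $z$, the numbers $p_x=(D_x+z)^{-2}$ sum to $1$. Initially $\Psi=2\sqrt N$, and at all times $\Psi\ge-D_x$ for every $x$.

Let $Y_0$ be the starting state, and let $Y_i$ be the state after $i$ lookups. Let $f_i(x)$ be $1$ if $Y_{i-1}$ rejects $x$, and $0$ otherwise. In step $i$, draw $x_i$ from $p$, look it up, and add $\eta f_i(x_i)/p_{x_i}$ to $D_{x_i}$. After $\tau$ steps, $\E D_x=\eta\,\E\sum_if_i(x)$ for every $x$.

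To bound the change in $\Psi$ in step $i$, keep the old $z$ and use
\[
\frac1{v+y}-\frac1v\le-\frac y{v^2}+\frac{y^2}{v^3},\qquad v=p_{x_i}^{-1/2},\quad y=\frac{\eta f_i(x_i)}{p_{x_i}} .
\]
The change is at most $-\eta f_i(x_i)+\eta^2/\sqrt{p_{x_i}}$. The conditional mean of $1/\sqrt{p_{x_i}}$ is $\sum_x\sqrt{p_x}\le\sqrt N$. Summing over the steps and using $\Psi\ge-D_x$, we get for every $x\in Q$
\[
\E\sum_{i=1}^\tau f_i(x_i)-\E\sum_{i=1}^\tau f_i(x)\le\frac{2\sqrt N}\eta+\eta\tau\sqrt N=\sqrt{8N\tau}.
\]
Equivalently,
\[
\frac1\tau\sum_{i=1}^\tau\Pr[x\in\Acc(Y_{i-1})]\le\frac1\tau\sum_{i=1}^\tau\Pr[x_i\in\Acc(Y_{i-1})]+\sqrt{8/c}.
\]

The procedure $\probe$ picks $i\in[\tau]$ uniformly in advance, and stops after step $i$. The average on the right is then $\E b$. The average on the left differs from $\Pr[x\in\Acc(Y)]$ by at most $1/\tau$. Finally, $\sqrt{8/c}+1/\tau\le4/\sqrt c$.
\end{proof}

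\end{document}
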